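\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remarks}
\newtheorem*{outline}{Outline}

\begin{document}
\title[Spacetimes without CMC slices]{Spacetimes without constant mean curvature slices, in every spatial topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
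Consider the maximal globally hyperbolic development of initial data for Einstein's equations on a manifold $M$. Such a spacetime may contain no Cauchy surface of constant mean curvature (CMC), but the known examples rely on $M$ having complicated topology. We show that topology is not needed. For every cosmological constant $\Lambda>0$ and every closed $M$ of dimension at least three, the sphere included, there is an open set of vacuum data whose developments have no CMC Cauchy surface. The obstruction is local: it is carried by two balls in the initial data.

For $\Lambda=0$ we obtain examples with matter. These include an asymptotically flat Einstein--scalar field spacetime with Cauchy surface $\R^3$ and no maximal Cauchy surface, and dust spacetimes without CMC Cauchy surfaces on every closed 3-manifold. The vacuum problem with $\Lambda=0$ remains open.
\end{abstract}

\maketitle

\section{Introduction}
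Hypersurfaces of constant mean curvature (CMC) supply general relativity with a preferred notion of time. On such a hypersurface the constraint equations decouple, and many results on the evolution problem begin by assuming that one exists. It is therefore important to know which spacetimes contain a CMC Cauchy surface. Counterexamples are easily made by deleting part of a spacetime, so the question is asked of maximal globally hyperbolic developments.

Bartnik \cite{bartnik88} found a dust spacetime with Cauchy surface $T^3\#T^3$ and no CMC Cauchy surface, by joining an expanding universe to a contracting one. Chru\'sciel, Isenberg and Pollack \cite{cip} gave a vacuum version, and Ling and Ohanyan \cite{lo1,lo2} extended both constructions to other connected sums. In all of these examples each half has a topology that admits no metric of positive scalar curvature. The asymptotically flat spacetimes without maximal slices due to Brill, to Witt, and to Isenberg, Mazzeo and Pollack \cite{brill,witt,imp} rest on the same kind of obstruction. Ling and Ohanyan \cite[Section 4]{lo2} ask for examples whose Cauchy surfaces are prime, and Dilts and Holst \cite[Section 4]{dh} conjecture that there is an open set of examples. These questions were posed for $\Lambda=0$. For existence theorems, including the case $\Lambda>0$, see \cite{bartnik84,bartnik88,abbz,gl}.

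We show that in vacuum with $\Lambda>0$, open sets of examples exist on every closed manifold. We also answer the question about prime manifolds for $\Lambda=0$ and dust, the setting of Bartnik's example.

Throughout, $n\geq3$, manifolds are connected, and all tensors are smooth. The second fundamental form of a spacelike hypersurface with future unit normal $\nu$ is $k(X,Y)=\bg(\nabla_X\nu,Y)$, so that $H=\tr k$ is positive in an expanding universe.

\begin{definition}
\textbf{Vacuum data} is a triple $(M,g,k)$, where $(M,g)$ is a Riemannian $n$-manifold and $k$ is a symmetric 2-tensor, satisfying
\begin{equation}
R_g+H^2-|k|^2=2\Lambda,\qquad \Div k=dH.
\label{eqn_constraints}
\end{equation}
Its \textbf{development} $(\Mcal,\bg)$ is the maximal globally hyperbolic development of Choquet-Bruhat and Geroch \cite{cbg}. A \textbf{slice} is a smooth spacelike Cauchy hypersurface. The last two terms will also be used in the presence of matter.
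\end{definition}

When $\Lambda>0$, the flat slices of de Sitter space have mean curvature $\pm H_\Lambda$, where $H_\Lambda=\sqrt{2n\Lambda/(n-1)}$. We rescale so that $\Lambda=n(n-1)/2$. Then $H_\Lambda=n$, and the vacuum equations read $\Ric_\bg=n\bg$.

\begin{definition}
Initial data is of \textbf{expanding type} if every slice of its development has a point with $H>n$, and of \textbf{contracting type} if every slice has a point with $H<-n$. It is of \textbf{mixed type} if it is of both types.
\end{definition}

\begin{obs}
If data is of mixed type, then the mean curvature of every slice of its development changes sign. In particular, there is no CMC slice.
\end{obs}

The point of this paper is that either type can be forced by the data on a single ball, whatever lies outside the ball.

\begin{outline}
In section \ref{sec_comparison} we prove a comparison principle for slices with $H\leq n$, and construct barriers for it from the conformal Laplacian. Section \ref{sec_balls} uses these barriers to find balls that force expanding type. The main result is Theorem \ref{thm_main} in section \ref{sec_main}: mixed type occurs, stably, on every closed manifold. Section \ref{sec_zero} treats $\Lambda=0$, with a scalar field on $\R^3$ in Theorem \ref{thm_scalar} and with dust in Theorem \ref{thm_dust}. We end with some open problems. The gluing results we quote are stated in appendix \ref{app_gluing}, and an energy estimate is proved in appendix \ref{app_evolution}.
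\end{outline}

\section{Barriers and the conformal Laplacian}
\label{sec_comparison}

\subsection{A comparison principle}
Let $\Omega$ be a compact $n$-manifold with nonempty boundary, equipped with a metric $g$ and a symmetric 2-tensor $k$. For a function $\chi$ on the interior of $\Omega$, set
$$\Jcal(\chi)=\left(g^{ij}-\frac{\chi^i\chi^j}{W^2}\right)\left(Wk_{ij}-\nabla_i\nabla_j\chi\right),\qquad W=\sqrt{1+|\nabla\chi|^2}.$$
Up to a factor of $W$ and a choice of sign, this is the operator of Jang's equation \cite{sy}.

\begin{definition}
A \textbf{barrier} on $(\Omega,g,k)$ is a smooth function $\chi$ on the interior of $\Omega$ such that $\Jcal(\chi)>n$ and $\chi\to+\infty$ at $\partial\Omega$.
\end{definition}

\begin{prop}
\label{prop_comparison}
Let $(\Mcal,\bg)$ be a globally hyperbolic spacetime with
\begin{equation}
\Ric_\bg(v,v)\geq-n\quad\text{for all unit timelike vectors }v,
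\label{eqn_energy}
\end{equation}
and let $S$ be a slice with $H\leq n$. If $\Omega$ is a compact spacelike hypersurface with boundary that carries a barrier, then $\Omega$ is not contained in $I^+(S)$.
\end{prop}
The idea is that, by the Raychaudhuri equation, the level sets of the distance from $S$ inherit the bound $H\leq n$. The barrier then locates a point of $\Omega$ where this bound fails. Since the distance need not be smooth, we use Calabi's device of a support function \cite{calabi}.

\begin{proof}
Suppose $\Omega\subset I^+(S)$, and let $f$ be the Lorentzian distance from $S$. Because $J^-(\Omega)\cap S$ is compact, $f$ is finite and continuous on $\Omega$. Hence $f-\chi$ attains its maximum over $\Omega$ at an interior point $p$. Let $\sigma:[0,t_*]\to\Mcal$ be a unit speed geodesic from $S$ to $p$ of length $t_*=f(p)>0$. It is normal to $S$.

For $\epsilon>0$, let $S_\epsilon\subset J^+(S)$ be a small spacelike hypersurface, tangent to $S$ at $\sigma(0)$, whose second fundamental form there is $k_S+\epsilon g_S$. We claim that $S_\epsilon$ has no focal point along $\sigma$, the endpoint included. Since $\sigma$ is maximizing, the index form
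$$I(Z)=k_S(Z(0),Z(0))+\int_0^{t_*}\left(|Z'|^2-\bg(\mathbf{R}(Z,\sigma')\sigma',Z)\right)dt$$
is nonnegative on normal fields with $Z(t_*)=0$. If an $S_\epsilon$-Jacobi field $Z$ vanishes at a point of $(0,t_*]$, extend it by zero beyond that point. Integration by parts gives $I(Z)=-\epsilon|Z(0)|^2$. So $Z(0)=0$, and then $Z'(0)=0$, which proves the claim.

The length of the normal geodesics from $S_\epsilon$ close to $\sigma$ therefore defines a smooth function $\tilde f$ near $p$, with $\tilde f\leq f$ and $\tilde f(p)=f(p)$. The mean curvature $\theta$ of the parallel hypersurfaces of $S_\epsilon$ satisfies $\theta'\leq n-\theta^2/n$ along $\sigma$, by (\ref{eqn_energy}). As $\theta(0)\leq n+n\epsilon$, we have
\begin{equation}
\theta(p)\leq n+n\epsilon.
\label{eqn_theta}
\end{equation}

On the other hand, the restriction of $\tilde f-\chi$ to $\Omega$ has a local maximum at $p$. There $\nabla\tilde f=\nabla\chi$ and $\nabla^2\tilde f\leq\nabla^2\chi$, where $\nabla$ is the connection of $\Omega$. The vector $T=-\operatorname{grad}_\bg\tilde f$ is a future unit vector, so $\nu(\tilde f)=W$. The form $K=-\Hess_\bg\tilde f$ annihilates $T$, and its trace on $T^\perp$ is $\theta$. By the Gauss formula,
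$$K|_{T_p\Omega}=Wk-\nabla^2\tilde f\geq Wk-\nabla^2\chi.$$
Projection along $T$ identifies $T_p\Omega$ with $T^\perp$ and pulls the metric back to $g+d\chi\otimes d\chi$, whose inverse is $g^{ij}-\chi^i\chi^j/W^2$. Thus $\theta(p)\geq\Jcal(\chi)(p)>n$. For small $\epsilon$ this contradicts (\ref{eqn_theta}).
\end{proof}

\subsection{Barriers at late times}
Near future infinity it is natural to write the data on a hypersurface as
\begin{equation}
g=s^{-2}h,\qquad k=s^{-2}(h-sA),
\label{eqn_rescaled}
\end{equation}
where $s>0$ is a small constant. With traces and norms taken in $h$, the first equation of (\ref{eqn_constraints}) becomes
\begin{equation}
R_h=\frac{2(n-1)}{s}\tr A+|A|^2-(\tr A)^2.
\label{eqn_hamiltonian}
\end{equation}
We call $(\Omega,\gamma)$ \emph{Yamabe negative} if the conformal Laplacian $-\frac{4(n-1)}{n-2}\Delta_\gamma+R_\gamma$ has a negative Dirichlet eigenvalue on $\Omega$. This property is conformally invariant.

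\begin{lemma}
\label{lemma_barrier}
Suppose $(\Omega,\gamma)$ is Yamabe negative. There exists $\delta>0$ such that data of the form (\ref{eqn_rescaled}) on $\Omega$ carries a barrier whenever (\ref{eqn_hamiltonian}) holds and
$$s\leq\delta,\qquad\|h-\gamma\|_{C^2}\leq\delta,\qquad|A|\leq\delta.$$
\end{lemma}
\begin{proof}
Choose $\beta>2/(n-2)$ so close to $2/(n-2)$ that the lowest Dirichlet eigenvalue $-\mu$ of $-\beta\Delta_\gamma+\frac{R_\gamma}{2(n-1)}$ is negative. Let $\varphi>0$ be the corresponding eigenfunction, and put
$$\chi=-\beta\log\varphi.$$
Below, $D$ is the connection of $h$, and constants depend only on $(\Omega,\gamma)$, $\beta$ and $\varphi$. We have $W^2=1+\beta^2s^2|D\varphi|^2/\varphi^2$. Let $q=1-W^{-2}$, and let $e$ be an $h$-unit vector parallel to $D\varphi$. Using
$$g^{ij}-\frac{\chi^i\chi^j}{W^2}=s^2(h^{ij}-qe^ie^j),\qquad -D^2\chi=\frac{\beta D^2\varphi}{\varphi}-\frac{d\chi\otimes d\chi}{\beta},$$
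we find
\begin{align*}
\Jcal(\chi)={}&(n-1)W+\frac1W-\frac q\beta-sW\big(\tr A-qA(e,e)\big)\\
&+\frac{\beta s^2}{\varphi}\big(\Delta_h\varphi-qD^2\varphi(e,e)\big).
\end{align*}
Now $(n-1)W+1/W-n\geq(n-2)(W-1)$ and $q\leq Wq\leq2(W-1)$. Define $\kappa>0$ by $2\kappa=n-2-2/\beta$. For small $\delta$, the terms $s(W-1)\tr A$ and $sWqA(e,e)$ together are at most $\kappa(W-1)$ in absolute value. We eliminate the remaining term $-s\tr A$ by (\ref{eqn_hamiltonian}), and use the equation for $\varphi$, to obtain
\begin{equation}
\Jcal(\chi)-n\geq\kappa(W-1)+\frac{s^2}{\varphi}\big(\mu\varphi-C\delta-Cq\big).
\label{eqn_J_bound}
\end{equation}

Let $a>0$ be small, and first consider the set $\{\varphi\leq a\}$. By the Hopf lemma, $|D\varphi|$ is bounded below there. So with $x=s/\varphi$ we have $W-1\geq c\min(x,x^2)$, where $c>0$ is independent of $a$. Since $s^2/\varphi=sx=\varphi x^2$, the second term in (\ref{eqn_J_bound}) is at least $-C'\max(\delta,a)\min(x,x^2)$. Fix $a$ with $C'a<\kappa c$, and require $\delta\leq a$. Then $\Jcal(\chi)>n$ on this set.

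On $\{\varphi\geq a\}$ we have $q\leq W^2-1\leq C\delta^2/a^2$, so the second term in (\ref{eqn_J_bound}) is positive once $\delta$ is small enough.
\end{proof}

\section{Expanding balls}
\label{sec_balls}
To apply Lemma \ref{lemma_barrier}, we must follow a ball of initial data to future infinity. Future stability for $\Lambda>0$ is due to Friedrich \cite{friedrich}, and in a spatially local form to Ringstr\"om \cite{ringstrom}. We need a version that also controls the rescaled metric in $C^2$, and we prove it in appendix \ref{app_evolution}. Let $B_r$ denote the closed Euclidean ball of radius $r$, and fix an integer $l>n/2+2$.

\begin{prop}
\label{prop_evolution}
Let $\gamma$ be a metric on $B_2$, and let $\delta>0$. There exists $\epsilon>0$ with the following property. Suppose that vacuum data $(M,g,k)$ contains a copy of $B_2$ on which it has the form (\ref{eqn_rescaled}), with $(s,h,A)=(s_0,h_0,A_0)$ and
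\begin{equation}
s_0+\|h_0-\gamma\|_{C^{l+1}(B_2)}+\|A_0\|_{C^l(B_2)}<\epsilon.
\label{eqn_small}
\end{equation}
Then the development contains a region $[0,\infty)\times B_1$, with $\{0\}\times B_1\subset M$, on which
$$\bg=-dt^2+s^{-2}h_s,\qquad s=s_0e^{-t}.$$
The data on $\{t\}\times B_1$ has the form (\ref{eqn_rescaled}) with $h=h_s$ and $A=A_s=\frac12\partial_sh_s$, and for all $t\geq0$ we have $\|h_s-\gamma\|_{C^2(B_1)}\leq\delta$ and $|A_s|\leq\delta$.
\end{prop}

\begin{definition}
Let $\gamma$ be a metric on $B_2$ for which $(B_1,\gamma)$ is Yamabe negative. Take $\delta$ from Lemma \ref{lemma_barrier}, and then $\epsilon$ from Proposition \ref{prop_evolution}. A copy of $B_2$ in $(M,g,k)$ on which (\ref{eqn_small}) holds, for some such $\gamma$, is an \textbf{expanding ball}. A \textbf{contracting ball} is an expanding ball of $(M,g,-k)$.
\end{definition}

\begin{prop}
\label{prop_ball}
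Vacuum data that contains an expanding ball is of expanding type. Vacuum data that contains a contracting ball is of contracting type.
\end{prop}
\begin{proof}
By time reversal it suffices to prove the first statement. Suppose $S$ is a slice with $H\leq n$. For $x\in B_1$, the timelike curve $t\mapsto(t,x)$ is future inextendible, so it enters $I^+(S)$ and stays there. By compactness, $\Omega=\{t\}\times B_1$ lies in $I^+(S)$ for all large $t$. For large $t$, $\Omega$ also carries a barrier, by Proposition \ref{prop_evolution} and Lemma \ref{lemma_barrier}. This contradicts Proposition \ref{prop_comparison}.
\end{proof}

The closest earlier result is that of Andersson and Galloway \cite{ag}, a Lorentzian counterpart of a theorem of Witten and Yau \cite{wy}. They show that if future infinity is compact and of negative Yamabe type, then late slices have $H>n$ and the spacetime is past incomplete. Here only a piece of future infinity is available, and the barrier takes the place of compactness. This is what allows a contracting ball to sit in the same data set.

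\section{Vacuum spacetimes without CMC slices}
\label{sec_main}
Call a relatively compact open set with smooth boundary in an initial data set \emph{flexible} if it carries no nonzero Killing initial data (see appendix \ref{app_gluing}). These are the sets in which data can be glued.

\begin{thm}
\label{thm_main}
Let $\Lambda>0$ and $n\geq3$.
\begin{enumerate}
\item On every closed $n$-manifold there is a nonempty set of vacuum data, open among vacuum data in the $C^{l+1}\times C^l$ topology, such that every slice $S$ of every corresponding development satisfies
$$\min_SH<-H_\Lambda\qquad\text{and}\qquad\max_SH>H_\Lambda.$$
None of these developments contains a CMC slice.
\item If $(M,g,k)$ is any vacuum data and $\omega\subset M$ is flexible, then there is vacuum data of mixed type on $M$ that equals $(g,k)$ outside $\omega$.
\end{enumerate}
\end{thm}
As in \cite{bartnik88,cip}, we glue an expanding universe to a contracting one. The difference is that both universes are spheres. Their expansion and contraction are enforced by a conformal class, and not by a topology.

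\begin{proof}
\emph{Step 1: } We construct a conformal class on $S^n$. By Aubin \cite{aubin}, $S^n$ has a metric of negative scalar curvature. The quadratic form of its conformal Laplacian is negative on the constant function $1$. Since a point has zero capacity, the form remains negative after we cut this function off near a point $p$. So in stereographic coordinates from $p$, suitably rescaled, $B_1$ is Yamabe negative.

Choose open balls $\omega_1,\omega_2$ with disjoint closures in $S^n\setminus B_2$. By Theorem \ref{thm_ckv}, a small perturbation supported in these balls removes all conformal Killing fields on each of them, while keeping the scalar curvature negative. A conformal change \cite{trudinger} then gives a metric $\gamma$ with $R_\gamma=-n(n-1)$. The metric $\gamma$ has no nonzero conformal Killing field on $\omega_1$ or $\omega_2$, and $(B_1,\gamma)$ is Yamabe negative.

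\emph{Step 2: } For $s_0>0$, let
\begin{equation}
g=s_0^{-2}\gamma,\qquad k=\tau g,\qquad\tau=\sqrt{1+s_0^2}.
\label{eqn_model}
\end{equation}
Then $R_g+H^2-|k|^2=n(n-1)(\tau^2-s_0^2)=2\Lambda$, so this is vacuum data. It has the form (\ref{eqn_rescaled}) with $h_0=\gamma$ and $A_0=s_0^{-1}(1-\tau)\gamma=O(s_0)$. Fix $s_0$ so small that $B_2$ is an expanding ball. By Lemma \ref{lemma_flexible}, $\omega_1$ and $\omega_2$ are flexible. Call this data $\Sigma_+$. Let $\Sigma_-$ be a second copy with $k$ replaced by $-k$.

\emph{Step 3: } We prove (2). By Theorem \ref{thm_cip}, we may glue $M$ to $\Sigma_+$ using $\omega$ and $\omega_1$. This leaves $\omega_2$ unchanged, so we may next glue on $\Sigma_-$ using the two copies of $\omega_2$. The result is vacuum data on $M\#S^n\#S^n$, which we identify with $M$ by a diffeomorphism equal to the identity outside $\omega$. Neither copy of $B_2$ has been altered. The data thus contains an expanding ball and a contracting ball, and is of mixed type by Proposition \ref{prop_ball}.

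\emph{Step 4: } We prove (1). Any closed $n$-manifold has a metric of negative scalar curvature \cite{aubin}. As in steps 1 and 2, it then has vacuum data of the form (\ref{eqn_model}) with a flexible ball. By step 3, it has vacuum data containing both an expanding and a contracting ball. This last property is open, because (\ref{eqn_small}) is a strict inequality, and it implies mixed type.
\end{proof}

\begin{remark}
The restriction $n\geq3$ is necessary. For $n=2$ a vacuum spacetime has constant curvature, and a maximal one with compact slices always contains a CMC slice \cite{abbz}. Note also that the spacetimes of Theorem \ref{thm_main} have no slices that are even close to CMC, as $H$ must vary by more than $2H_\Lambda$.
\end{remark}

\subsection{Physical remarks}
The following picture is only heuristic. By (\ref{eqn_constraints}), a slice with $|H|\leq H_\Lambda$ has nonnegative scalar curvature. The older examples exclude such slices by topology, an obstruction which cannot be seen on a ball. With $\Lambda>0$, cosmological horizons freeze the conformal geometry of a large ball for all time, and this geometry can play the same role. By part (2) of Theorem \ref{thm_main}, the two balls may be attached through a neck inside any flexible set, however small.

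\section{Vanishing cosmological constant}
\label{sec_zero}
In this section $n=3$, and Einstein's equations are $\Ric_\bg-\frac12R_\bg\bg=T$. See \cite{cb,ringstrom} for the Cauchy problem with the matter models used here.

\subsection{Scalar fields}
Let $\phi$ be a scalar field with potential $V$, so that
$$T=d\phi\otimes d\phi-\left(\tfrac12\bg(d\phi,d\phi)+V(\phi)\right)\bg,\qquad\Box_\bg\phi=V'(\phi).$$
Assume that $V\geq0$, that $V(\phi_*)=0$ for some $\phi_*$, and that $V$ has a positive global maximum at $0$. An example is $V=1+\cos\phi$. The dominant energy condition then holds.

\begin{thm}
\label{thm_scalar}
For every such $V$ there is asymptotically flat Einstein--scalar field data on $\R^3$, vacuum outside a compact set, whose development has no CMC slice. In particular, it has no maximal slice, whatever asymptotic behavior is allowed.
\end{thm}
\begin{proof}
Rescale so that $V(0)=3$. Since $\Ric_\bg=d\phi\otimes d\phi+V\bg$, every solution satisfies (\ref{eqn_energy}). Solutions with $\phi\equiv0$ are vacuum with $\Lambda=3$, and those with $\phi\equiv\phi_*$ are vacuum with $\Lambda=0$. Proposition \ref{prop_evolution} remains valid if $\phi$ and its normal derivative vanish on $B_2$; see the end of appendix \ref{app_evolution}. Hence so does Proposition \ref{prop_ball}.

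We first build a bridge between the two vacua. Take $(S^3,\gamma)$, $\omega_1$ and $\omega_2$ from step 1 above. Let $\phi$ equal $\phi_*$ near $\ol\omega_1$ and $0$ near $\ol\omega_2$, and give it zero normal derivative. For $g=w^4\gamma$ and $k=2g$, the constraints reduce to
$$-8\Delta_\gamma w+\left(R_\gamma-|d\phi|_\gamma^2\right)w+\big(24-2V(\phi)\big)w^5=0.$$
The coefficient of $w$ is negative and that of $w^5$ is positive. Small constants are thus subsolutions and large constants are supersolutions, so a positive solution exists. By Lemma \ref{lemma_flexible}, $\omega_1$ is flexible as vacuum data with $\Lambda=0$, and $\omega_2$ is flexible as vacuum data with $\Lambda=3$.

By \cite[Theorems 1.2 and 1.3]{bcs}, there is asymptotically flat vacuum data on $\R^3$ with a flexible ball. Give it $\phi\equiv\phi_*$. Theorem \ref{thm_cip} is local, so we may use it to glue this ball to $\omega_1$. In the same way we attach $\Sigma_+$ and $\Sigma_-$, with $\phi\equiv0$, at $\omega_2$. The resulting data on $\R^3$ is of mixed type.
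\end{proof}

\subsection{Dust}
The spacetimes above violate the timelike convergence condition, which is part of the definition of a cosmological spacetime in \cite{bartnik88,dh}. Dust satisfies it. Here $T=\rho\,U\otimes U$, where $U$ is a unit timelike field and $\rho>0$.

\begin{thm}
\label{thm_dust}
Let $M$ be a closed 3-manifold or $\R^3$, and let $H_0>0$. There is dust data on $M$, asymptotically flat if $M=\R^3$, such that every slice of the development has a point with $H>H_0$ and a point with $H<-H_0$. For $M=S^3$, the data can be chosen so that the lengths of timelike curves in the development are bounded.
\end{thm}
This answers the question of Ling and Ohanyan \cite{lo2}. The last statement disproves Conjecture 3.6 of \cite{dh}, which predicts a CMC slice whenever all future timelike curves have finite length.

The mechanism is different from that of Theorem \ref{thm_main}, and is special to dust. Shell-crossing singularities are known to halt maximal and CMC foliations \cite{es,rendall,ir}. We place many of them just before and just after the initial surface, so that no slice has room to straighten out.

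\begin{proof}
\emph{Step 1: } We recall the Tolman--Bondi solutions. Let $m(r)$ and $v(r)$ be functions on an interval $I\subset(0,\infty)$, with $m'>0$ and $2m<r$. Put
$$Q_0=\sqrt{1-2m/r},\qquad Q=\sqrt{Q_0^2+v^2}.$$
Let $Y(t,r)$ solve $Y_{tt}=-m/Y^2$ with $Y(0,r)=r$ and $Y_t(0,r)=v$. Then
\begin{equation}
\bg=-dt^2+X^2dr^2+Y^2g_{S^2},\qquad X=Y_r/Q,
\label{eqn_tb}
\end{equation}
is a dust solution with $U=\partial_t$ and $\rho=2m'/(Y^2Y_r)$, as long as $Y$ and $Y_r$ remain positive. Notice that $v$ is arbitrary.

Each $M$ has dust data, with $U$ normal to $M$, that contains a shell $I\times S^2$ of this form. If $M$ is closed, take $g$ flat on a ball and $k=\tau g$, with $\tau$ a constant so large that $\rho=\frac12R_g+3\tau^2>0$. For small $r$ this corresponds to $v=\tau r$ and $m=\tau^2r^3/2$. On $S^3$ we use the unit round metric with $k=0$, for which $v=0$ and $m=r^3/2$. On $\R^3$, take $v=0$, and let $m$ be a multiple of $r^3$ near $0$, with $2m<r$ and with $m'>0$ rapidly decaying. Fix a compact such interval $I$. We shall change $v$ in its interior.

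\emph{Step 2: } Choose disjoint compact intervals $J_1<J_2<J_3$ in the interior of $I$. Let $J$ be their convex hull, and let $J'$ be a compact neighborhood of $J$ in the interior of $I$. Given $b_*>0$, choose $v_0$ equal to the original $v$ near $\partial I$, to $0$ on $J_1\cup J_3$, and to $Q_0\sinh b_*$ on $J_2$. Let $0\leq\zeta\leq1$ equal $1$ on $J'$ and vanish near $\partial I$, and set
$$v=v_0+\epsilon\zeta\sin(r/\epsilon^2).$$
We choose $b_*$ in step 4, and then take $\epsilon$ small. Constants in $O(\cdot)$ may depend on $b_*$. The solution of the equation for $Y$ is a smooth function of $(t,r,v)$, equal to $r+tv+O(t^2)$, and $|v'|\leq\epsilon^{-1}+O(1)$. So for $|t|\leq3\epsilon$,
\begin{equation}
\begin{gathered}
Y=r+O(\epsilon),\qquad Y_t=v+O(\epsilon),\\
Y_r=1+tv'+O(\epsilon^2)\leq5,\qquad Y_{rt}=v'+O(\epsilon).
\end{gathered}
\label{eqn_Y}
\end{equation}

\emph{Step 3: } We show that the development $\Mcal$ is thin over $J\times S^2$. Using the flow of $U$, identify $\Mcal$ with an open subset of $\R\times M$. On the domain of dependence $\mathcal D$ of the open shell, the solution is spherically symmetric by uniqueness. It is therefore given by (\ref{eqn_tb}), with $Y_r>0$. Along causal curves in $\mathcal D\cap\{|t|\leq3\epsilon\}$ we have $|dY/dt|\leq|Y_t|+Q$, so $r$ changes by $O(\epsilon)$.

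It follows that every point of $\Mcal$ with $r\in J'$ and $|t|\leq3\epsilon$ lies in $\mathcal D$. Otherwise, say for $t>0$, let $p$ be the first point outside $\mathcal D$ on such a flow line. By continuity, $J^-(p)\cap M$ lies within $O(\epsilon)$ of $J'\times S^2$, and so $p\in\mathcal D$ after all.

Suppose now that $p=(3\epsilon,r,y)\in\Mcal$ for some $r\in J$ and $y\in S^2$. There is $r_*\in J'$ with $|r_*-r|\leq2\pi\epsilon^2$ and $\cos(r_*/\epsilon^2)=-1$. Since $X\leq5/Q_0$, the coordinate segment from $p$ to $(2\epsilon,r_*,y)$ is timelike for as long as it stays in $\Mcal$. It cannot leave the compact set $J^-(p)\cap J^+(M)$, so its endpoint lies in $\mathcal D$. But $Y_r(2\epsilon,r_*)=-1+O(\epsilon)<0$, a contradiction. The time $-3\epsilon$ is excluded in the same way. Consequently, over $J\times S^2$ every slice $S$ is a graph $t=u(r,y)$ in $\mathcal D$, with $|u|<3\epsilon$.

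\emph{Step 4: } Suppose $H\geq-H_0$ on $S$, and let $\psi(r)=\max_yu(r,y)$. From now on we evaluate $X$, $Y$ and their derivatives at $(\psi(r),r)$, and define $\alpha$ by $\tanh\alpha=\psi'/X$. The function $\psi$ is semiconvex, and $|\psi'|/X$ is bounded away from $1$ because $S$ is spacelike. So $\alpha$ has bounded variation, and the singular part of its derivative is nonnegative.

At almost every $r$, $\psi$ is twice differentiable and its graph touches $S$ from the future. Comparing mean curvatures gives
$$-H_0\leq\frac{\cosh\alpha}{X}(\alpha'+X_t)+\frac2Y\big(Y_t\cosh\alpha+Q\sinh\alpha\big).$$
For small $\epsilon$ we have $XQ\leq5$, $|Y_t|\leq2Q$ and $Y\geq r/2$. Hence $\alpha'+X_t\geq-C$, where $C$ depends only on $H_0$, $I$ and $m$. Define $b$ by $v=Q_0\sinh b$, so that $Q=Q_0\cosh b$. By (\ref{eqn_Y}),
$$X_t=\frac{v'}{Q}+O(\epsilon)=b'+\frac{Q_0'}{Q_0}\tanh b+O(\epsilon).$$
After increasing $C$, still independently of $b_*$, we have
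\begin{equation}
(\alpha+b)'\geq-C\quad\text{on }J,\text{ as measures.}
\label{eqn_boost}
\end{equation}

Next, $\frac{d}{dr}Y(\psi(r),r)=X(Q+Y_t\tanh\alpha)\leq3QX$. Since $Y=r+O(\epsilon)$, the integral $\int_{J_i}X\,dr$ has a positive lower bound independent of $\epsilon$ and $S$. On the other hand,
$$\left|\int_{J_i}X\tanh\alpha\,dr\right|=\left|\int_{J_i}\psi'\,dr\right|\leq6\epsilon.$$
So for small $\epsilon$, each $J_i$ contains a set of positive measure on which $\alpha>-1$, and one on which $\alpha<1$. Integrate (\ref{eqn_boost}) from a point of $J_2$ with $\alpha>-1$ to a point of $J_3$ with $\alpha<1$. This gives
$$2-b_*+O(\epsilon)\geq-C|I|,$$
which is false if $b_*=3+C|I|$ and $\epsilon$ is small.

If $H\leq H_0$ on $S$, the same argument with $\psi=\min_yu$ gives $(\alpha+b)'\leq C$. Integrating from $J_1$ to $J_2$ again yields a contradiction.

Finally, our data on $S^3$ is spherically symmetric. Burnett \cite{burnett} proved that timelike curves have bounded length in any spherically symmetric spacetime with compact Cauchy surfaces that satisfies the dominant energy and non-negative pressures conditions. Dust satisfies both.
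\end{proof}

\section{Concluding remarks and open problems}
Our examples with $\Lambda=0$ need matter, and we have not settled the following case.

\begin{prob}
For $\Lambda=0$ and $n=3$, determine whether there is vacuum data on a prime closed manifold whose development has no CMC slice, or asymptotically flat vacuum data on $\R^3$ whose development has no maximal slice.
\end{prob}
Neither of our methods applies directly. The first needs cosmological horizons, and the second needs singularities that form immediately from smooth data.

\begin{prob}
For $\Lambda>0$, determine whether the constant $H_\Lambda$ in Theorem \ref{thm_main} can be replaced by an arbitrarily large number, as it can for dust.
\end{prob}

\appendix
\section{Gluing of initial data}
\label{app_gluing}
\emph{Killing initial data} on an open subset of vacuum data is a pair $(N,Y)$, consisting of a function and a vector field, in the kernel of the formal adjoint of the linearized constraint map. We use only the first of its defining equations,
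\begin{equation}
\mathcal L_Yg=-2Nk.
\label{eqn_kid}
\end{equation}

\begin{thm}[Chru\'sciel--Isenberg--Pollack {\cite[Theorem 1.1]{cip}}]
\label{thm_cip}
Let $(M_a,g_a,k_a)$, $a=1,2$, be vacuum data of dimension $n\geq3$ with the same $\Lambda\in\R$, not necessarily complete. Let $\omega_a\subset M_a$ be flexible, and let $p_a\in\omega_a$. Then the connected sum of $M_1$ and $M_2$ at $p_1$ and $p_2$ carries smooth vacuum data that equals the original data outside $\omega_1\cup\omega_2$.
\end{thm}

\begin{thm}[Beig--Chru\'sciel--Schoen {\cite[Theorems 2.1 and 7.4]{bcs}}]
\label{thm_ckv}
Let $\omega$ be an open ball in a Riemannian manifold of dimension $n\geq3$. There are smooth perturbations of the metric, supported in $\omega$ and arbitrarily small in $C^2$, that have no nonzero conformal Killing field on $\omega$.
\end{thm}

The next remark is a local form of an argument in \cite{bcs,lo2}.
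\begin{lemma}
\label{lemma_flexible}
Suppose vacuum data has $k=\tau g$ on a ball $\omega$, where $\tau\neq0$ is constant. If $g$ has no nonzero conformal Killing field on $\omega$, then $\omega$ is flexible.
\end{lemma}
\begin{proof}
By (\ref{eqn_kid}), $Y$ is a conformal Killing field. So $Y=0$, and then $N\tau=0$.
\end{proof}

\section{Evolution to future infinity}
\label{app_evolution}
Here we prove Proposition \ref{prop_evolution}. In the variable $s$, future infinity is only a short time away, and the singular terms in the equations have a favorable sign. The use of a parallel frame to obtain a first order energy estimate in Gaussian coordinates follows Fournodavlos and Smulevici \cite{fs}.

\begin{proof}
\emph{Step 1: } We write down the equations for $\bg=s^{-2}(-ds^2+h_s)$. Let $A=\frac12\partial_sh$, regarded as an endomorphism, and let $a=\tr A$. The shape operator of the $t$-slices is $K=I-sA$, and in vacuum $\partial_tK=nI-\Ric_g-(\tr K)K$. Since $\partial_t=-s\partial_s$, this becomes
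\begin{equation}
\partial_sA=\frac1s\big((n-1)A+aI\big)-\Ric_h-aA.
\label{eqn_A}
\end{equation}
The constraints are (\ref{eqn_hamiltonian}) and $\Div_hA=da$.

Let $e_i=e_i^b\partial_b$ be the $h_s$-orthonormal frame obtained from the coordinate frame by Gram--Schmidt at $s=s_0$ and propagated by $\partial_se_i=-A_{ij}e_j$. Put
$$\Gamma_{ijk}=h(D_{e_i}e_j,e_k),\qquad Z_j=\Gamma_{kjk},\qquad\Psi=(e_i^b,\Gamma_{ijk},A_{ij}).$$
Write $\simeq$ for equality up to quadratic polynomials in $\Psi$ with constant coefficients. We have $\Ric_{ij}\simeq e_k\Gamma_{ijk}-e_iZ_j$ and $R_h\simeq-2e_jZ_j$. Together with the variation formula for the connection, this gives
\begin{equation}
\begin{gathered}
\partial_sA_{ij}\simeq\frac{(n-1)A_{ij}+a\delta_{ij}}{s}-e_k\Gamma_{ijk}+e_iZ_j,\\
\partial_s\Gamma_{ijk}\simeq e_jA_{ik}-e_kA_{ij},\qquad\partial_se_i^b\simeq0,\qquad\partial_sa\simeq\frac as,\\
e_iA_{ij}\simeq e_ja,\qquad e_jZ_j\simeq-\frac{(n-1)a}{s}.
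\end{gathered}
\label{eqn_system}
\end{equation}
The last line consists of the constraints. The equation for $a$ is the trace of (\ref{eqn_A}) combined with (\ref{eqn_hamiltonian}).

\emph{Step 2: } Define the quadratic forms
$$\Ecal=\tfrac12|A|^2+\tfrac14|\Gamma|^2+\tfrac n2a^2+\tfrac12|e|^2,\qquad F_j=-A_{ik}\Gamma_{ikj}+A_{ji}Z_i-aZ_j,$$
where $|e|^2=\sum(e_i^b)^2$. Omit for the moment the quadratic terms in (\ref{eqn_system}). Since $\Gamma_{ijk}$ is skew in $j$ and $k$, the evolution equations give
$$\partial_s\Ecal=\frac{(n-1)|A|^2+(n+1)a^2}{s}-e_k(A_{ij}\Gamma_{ijk})+A_{ij}e_iZ_j.$$
By the two constraints,
$$A_{ij}e_iZ_j=e_i(A_{ij}Z_j)-e_j(aZ_j)-\frac{(n-1)a^2}{s}.$$
Therefore
\begin{equation}
\partial_s\Ecal=\frac{(n-1)|A|^2+2a^2}{s}+e_jF_j\geq e_jF_j.
\label{eqn_identity}
\end{equation}

We now restore the omitted terms and differentiate in space. For a constant $c_0$, let $r(s)=2-c_0(s_0-s)$, and assume $c_0s_0\leq1/4$. Set
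$$E_{l'}(s)=\sum_{|\alpha|\leq l'}\int_{B_{r(s)}}\Ecal(\partial^\alpha\Psi)\,dx,$$
which is comparable to $\|\Psi\|^2_{H^{l'}(B_{r(s)})}$. The terms of (\ref{eqn_system}) containing $1/s$ are linear in $\Psi$, with coefficients independent of $x$, so they commute with $\partial^\alpha$. By the Moser inequalities, $\partial^\alpha\Psi$ thus satisfies (\ref{eqn_system}) up to errors bounded in $L^2$ by $C_{l'}\|\Psi\|_{C^1}\|\Psi\|_{H^{l'}}$. No factor $1/s$ appears in these errors.

Apply (\ref{eqn_identity}) to $\partial^\alpha\Psi$ and integrate over $B_{r(s)}$. The boundary integrand in $dE_{l'}/ds$ is at least $(c_0-C_n|e|)\Ecal$, for a dimensional constant $C_n>1$. So if $c_0\geq C_n\sup|e|$, then
\begin{equation}
-\frac{d}{ds}E_{l'}\leq C_{l'}\|\Psi\|_{C^1}E_{l'}.
\label{eqn_gronwall}
\end{equation}
Causal curves have coordinate speed $|dx/ds|\leq|e|$. The same condition therefore makes the boundary $|x|=r(s)$ spacelike, and past directed causal curves cannot leave through it.

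\emph{Step 3: } We solve down to $s=0$. By (\ref{eqn_small}), $E_l(s_0)\leq P$ for a constant $P$ depending only on $\gamma$. By Sobolev embedding, the bound $E_l\leq2P$ implies $\|\Psi\|_{C^2}\leq P'$, where $P'$ depends only on $P$. Take $c_0=C_nP'$.

Consider vacuum metrics of the above form on the cones
$$\{s_1<s\leq s_0,\ |x|\leq r(s)\}$$
that induce the given data and satisfy $E_l\leq2P$. For $s_1$ close to $s_0$, Gaussian coordinates in the development provide one. Extend it as far as possible, and suppose $s_1>0$. If $\epsilon$ is small, (\ref{eqn_gronwall}) improves the bound to $E_l\leq3P/2$, and it bounds every $E_{l'}$. The frame stays nondegenerate because $A$ is bounded. By (\ref{eqn_system}), the metric extends smoothly to $s=s_1$, where it induces vacuum data on $B_{r(s_1)}$.

The local existence theorem \cite{cb} now continues the solution, in Gaussian coordinates, over a slightly longer cone, since the added part lies in the domain of dependence of this ball. The two pieces join smoothly, because (\ref{eqn_A}) determines all $s$-derivatives. This contradicts maximality, so $s_1=0$.

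\emph{Step 4: } Since $\partial_se_i=-A_{ij}e_j$ is bounded in $C^2$, and $h^{bc}=e_i^be_i^c$, we have $\|h_s-h_0\|_{C^2(B_1)}\leq Cs_0$. Pairing (\ref{eqn_A}) with $A$ and dropping the nonnegative singular term gives $\partial_s|A|^2\geq-C|A|$. Hence $|A_s|\leq|A_0|+Cs_0$. The stated bounds follow for small $\epsilon$.

It remains to place the cone in the development. Let $\mathcal N\subset\R\times M$ be a Gaussian neighborhood of $M$ in the development, in which $M$ is a Cauchy surface. Take $\mathcal N$ so thin that its metric agrees with ours where it meets the cone. The union of $\mathcal N$ with $\{0<s\leq s_0,\ |x|<r(s)\}$ is open in $\R\times M$ and carries a vacuum metric. By the last sentence of step 2, $M$ is a Cauchy surface of this union. The union therefore embeds in the maximal development, and it contains $[0,\infty)\times B_1$.

For the Einstein--scalar field data of Theorem \ref{thm_scalar}, the initial part of the cone lies in the domain of dependence of $B_2$, where $\phi\equiv0$. Our vacuum metric together with $\phi\equiv0$ solves the Einstein--scalar field equations on the whole cone, and the last paragraph applies unchanged.
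\end{proof}

\end{document}
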